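\documentclass[10pt]{article}
\usepackage{amsthm, amsmath, amssymb, fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Dirichlet-Ford Domains without Poincar\'e's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lakeland proved that a Fuchsian group of finite coarea has a Dirichlet domain with two centers, or one which is also a Ford domain, exactly when it has index $2$ in a reflection group. We give a short proof which treats both kinds of domain at once and uses no vertex cycles, no matrix calculations and no form of Poincar\'e's polygon theorem. It applies to all Fuchsian groups.
\end{abstract}

\section{Introduction}

The usual fundamental triangle $\{|z|\geq 1,\ |\mathrm{Re}\,z|\leq \frac12\}$ for $\mathrm{PSL}_2(\mathbb{Z})$ is a \emph{DF domain}: it is both a Dirichlet domain and a Ford domain. It is also a \emph{Double Dirichlet domain}, that is, a Dirichlet domain for more than one center. Its right half is the fundamental triangle of a reflection group which contains $\mathrm{PSL}_2(\mathbb{Z})$ with index $2$. Lakeland \cite[Theorems 5.3 and 5.4]{Lakeland} showed that, for finitely generated groups of finite coarea, all examples arise in this way. We give a simpler proof of his theorem, which needs neither finiteness hypothesis.

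\textbf{Theorem.} \textit{A Fuchsian group $\Gamma$ admits a Double Dirichlet domain if and only if it has index $2$ in the discrete group of reflections in some hyperbolic polygon $Q$. When $\infty$ is a parabolic fixed point of $\Gamma$, so that Ford domains are defined, these conditions hold if and only if $\Gamma$ admits a DF domain.}

The main task is to pass from the domain to the reflection group, and the earlier proofs do this in two stages. The first stage determines the side-pairings. Lakeland follows boundary points by intersecting circles and horocycles. He argues separately for the two kinds of domain and for the different kinds of vertex, and proves a lemma matching the pairings given by two centers. Jespers, Juriaans, Kiefer, de A.~e Silva and Souza Filho \cite{JJKSS} instead derive a criterion on matrix entries from explicit formulas for bisectors. The second stage is the same in both papers (\cite[Theorem 5.3]{Lakeland}, \cite[Lemma 4.3]{JJKSS}). The vertex cycles show that half of the domain has angles which are submultiples of $\pi$, and Poincar\'e's theorem for reflection polygons then supplies a discrete group.

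Here the first stage is a single observation: the reflection in a side and the pairing of that side agree at every center, finite or ideal. The second stage is not needed. The observation shows that reflection in the line through the centers normalizes $\Gamma$. The larger group therefore inherits both its discreteness and its tiling from $\Gamma$, and no vertex or angle has to be examined.

Several ingredients have appeared before. The closest precedent for the observation is due to Juriaans, Lima Neto and de A.~e Silva \cite[proof of Theorem 3.2]{JLS}. They obtain it for Kleinian groups, by a matching argument at finite centers and matrix formulas at $\infty$, and use it to compare the two kinds of domain. See also \cite[proof of Lemma 4.2]{Lakeland} and the factorization into reflections in \cite[Section 9.5]{Beardon}. The formula of Theorem \ref{pairing} occurs in both \cite{Lakeland} and \cite{JJKSS}, and a matrix form of relation (\ref{inv}) is noted in the proof of \cite[Theorem 1.1]{JJKSS}. For the converse we use Lakeland's construction of doubling $Q$ across a side, with one verification for both kinds of domain.

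Section \ref{prelims} fixes definitions. Section \ref{df} finds the side-pairings, and Section \ref{refgps} proves the Theorem. Section \ref{kleinian} records what the same argument gives for Kleinian groups.

\section{Preliminaries}\label{prelims}

We use the upper half-plane $\bH^2$. A \emph{polygon} is a closed convex set with non-empty interior, cut out by a locally finite family of geodesics. Its \emph{sides} are the maximal non-degenerate geodesic segments, possibly unbounded, in its boundary. It is the intersection of the half-planes determined by its sides. We write $\rho_S$ for the reflection in the geodesic containing a side $S$. A polygon has an \emph{ideal vertex at $\infty$} if two of its sides end there.

A \emph{fundamental domain} for a group is a set, equal to the closure of its interior, whose translates by distinct elements have disjoint interiors and together cover $\bH^2$. \emph{Nested fundamental domains $P'\subset P$ for one group are equal}: an interior point of $P$ has a translate in $P'$, and its only translate in $P$ is itself.

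As in \cite{Lakeland} and \cite[Section 7.1]{Ratcliffe}, $G$ is the \emph{discrete group of reflections in} a polygon $Q$ if $G$ is discrete, is generated by the reflections in the sides of $Q$, and has $Q$ as a fundamental domain. A Fuchsian group of index $2$ in $G$ is necessarily its orientation-preserving subgroup.

Let $\Gamma$ be a Fuchsian group. Put $h_c(z)=d(z,c)$ for $c\in\bH^2$, and $h_\infty(z)=-\log\im z$. In either case let
\[ D(c)=\{z\in\bH^2 \mid h_c(z)\leq h_c(\gamma z)\ \text{for all}\ \gamma\in\Gamma\}. \]
If $c\in\bH^2$ has trivial stabilizer, $D(c)$ is the \emph{Dirichlet domain} with \emph{center} $c$.

If $\infty$ is a parabolic fixed point, its stabilizer $\Gamma_\infty$ is a cyclic group of horizontal translations. For $\gamma\notin\Gamma_\infty$, the locus $\im\gamma z=\im z$ is the \emph{isometric circle} of $\gamma$, whose Euclidean center is $\gamma^{-1}(\infty)$. The set $D(\infty)$ consists of the points on or outside all these circles. A \emph{Ford domain} is the intersection of $D(\infty)$ with a vertical strip which is a fundamental domain for $\Gamma_\infty$. We call $\infty$ a \emph{center} of such a domain. Thus a DF domain and a Double Dirichlet domain are both Dirichlet domains with a second center.

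We use two textbook facts (\cite[Sections 9.3--9.6]{Beardon}, \cite[Sections 6.6--6.8]{Ratcliffe}).
\begin{itemize}
\item[(A)] Dirichlet domains and Ford domains are fundamental domains.
\item[(B)] A Dirichlet domain $P=D(p)$ is a polygon. Each side $S$ lies on the bisector of $p$ and $\gamma_S(p)$ for some $1\neq\gamma_S\in\Gamma$, so that $S\subset P\cap\gamma_SP$. These \emph{side-pairings} $\gamma_S$ generate $\Gamma$.
\end{itemize}
The last assertion is elementary. Given $\gamma\in\Gamma$, choose $\delta$ in the group generated by the $\gamma_S$ so that $z=\delta\gamma(p)$ is as near to $p$ as possible. Then $d(z,p)\leq d(z,\gamma_S(p))$ for every $S$, so $z\in P$. Hence $z=p$ and $\gamma=\delta^{-1}$.

\section{DF Domains and Double Dirichlet Domains}\label{df}

Let $P=D(p)$ be a Dirichlet domain for $\Gamma$ with a second center $q\in\bH^2\cup\{\infty\}$. Let $L$ be the geodesic through $p$ and $q$, and let $\sigma$ be the reflection in $L$.

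\begin{thm}\label{pairing} For every side $S$ of $P$, we have $\gamma_S=\rho_S\,\sigma$.\end{thm}

The proof rests on the following observation.

\begin{lem}\label{center} If $c\in\bH^2\cup\{\infty\}$ is a center of $P$, then $\rho_S(c)=\gamma_S(c)$ for every side $S$.\end{lem}

\begin{proof} Write $\gamma=\gamma_S$. For $z\in S$, both $z$ and $\gamma^{-1}z$ lie in $P\subset D(c)$, so
\[ h_c(z)=h_c(\gamma^{-1}z). \]
If $c\in\bH^2$, this says that $S$ lies on the bisector of $c$ and $\gamma(c)$. If $c=\infty\neq\gamma(\infty)$, it says that $S$ lies on a circle with Euclidean center $\gamma(\infty)$. Either way, $\rho_S$ sends $c$ to $\gamma(c)$. If $c=\infty=\gamma(\infty)$, then $p$ and $\gamma(p)$ have the same height, so their bisector is vertical and $\rho_S$ also fixes $\infty$.\end{proof}

\begin{proof}[Proof of Theorem \ref{pairing}] By the lemma, $\rho_S\gamma_S$ fixes $p$ and $q$, and hence every point of $L$. It reverses orientation, so it is $\sigma$.\end{proof}

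\section{Reflection Groups}\label{refgps}

We keep the notation of Section \ref{df}. Since $L$ passes through the interior point $p$, it cuts $P$ into two polygons. Let $Q$ be one of them.

\begin{thm}\label{forward} If $P$ is a DF domain or a Double Dirichlet domain for $\Gamma$, then $G=\Gamma\cup\Gamma\sigma$ is the discrete group of reflections in $Q$, and $\Gamma$ has index $2$ in $G$.\end{thm}

\begin{proof} By Theorem \ref{pairing}, the generators $\gamma_S$ of $\Gamma$ satisfy
\begin{equation}\label{inv} \sigma\gamma_S\sigma=\sigma\rho_S=\gamma_S^{-1}. \end{equation}
So $\sigma$ normalizes $\Gamma$. Thus $G$ is a group containing $\Gamma$ with index $2$, and it is discrete because $\Gamma$ is.

As $\sigma$ also fixes $p$, it preserves the orbit $\Gamma p$, and hence $P$. So $P=Q\cup\sigma Q$. The $G$-translates of $Q$ are the halves $\gamma Q$ and $\gamma\sigma Q$ of the tiles $\gamma P$, and therefore $Q$ is a fundamental domain for $G$.

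Finally, $G$ is generated by $\sigma$ and the reflections $\rho_S=\gamma_S\sigma$. These are the reflections in the sides of $Q$ and of $\sigma Q$. The latter are conjugates of the former by $\sigma$, which is itself the reflection in the side $P\cap L$ of $Q$. So the reflections in the sides of $Q$ generate $G$.\end{proof}

Next comes the converse.

\begin{thm}\label{converse} Let $G$ be the discrete group of reflections in a polygon $Q$, and $\Gamma$ its orientation-preserving subgroup. Let $\sigma$ be the reflection in a side $A$ of $Q$. Then $P=Q\cup\sigma Q$ is the Dirichlet domain for $\Gamma$ centered at any point of $A$ other than an endpoint. If $Q$ has an ideal vertex at $\infty$ and $A$ ends there, then $P$ is also a Ford domain.\end{thm}

\begin{proof} Since $G$ is the disjoint union of $\Gamma$ and $\Gamma\sigma$, the set $P$ is a fundamental domain for $\Gamma$. It therefore suffices to show that $P$ \emph{contains} a domain of the stated kind.

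Let $c$ be the proposed center, finite or ideal. Since $h_c\circ\sigma=h_c$, the points of $D(c)$ are those which minimize $h_c$ on their whole $G$-orbit. So $D(c)$ is $\sigma$-invariant, and its points satisfy $h_c(z)\leq h_c(\rho_Sz)$ for every side $S$ of $Q$. Unless $S$ contains $c$ or ends at $c$, this inequality defines the half-plane determined by $S$ on the side of $c$, which is the one containing $Q$.

If $c$ is finite, the only excepted side is $A$. So one half of $D(c)$ lies in $Q$, and $D(c)\subset P$. The stabilizer of $c$ in $\Gamma$ is trivial, because $c$ is interior to $P$.

If $c=\infty$, the excepted sides are $A$ and the other vertical side $B$. So $D(\infty)\cap V\subset P$, where $V$ is the vertical strip between $B$ and $\sigma B$. The element $\rho_B\sigma\in\Gamma$ translates by the width of $V$. Hence $V$ contains a fundamental strip for $\Gamma_\infty$, and $P$ contains a Ford domain.\end{proof}

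These two results contain Theorems 5.3 and 5.4 of \cite{Lakeland}. For the formulation in the Introduction, we add that the ideal vertex can be arranged whenever Ford domains are defined.

\begin{lem}\label{cusp} Let $G$, $Q$ and $\Gamma$ be as in Theorem \ref{converse}. If $\Gamma$ contains a horizontal translation $T\neq1$, then some $G$-translate of $Q$ has an ideal vertex at $\infty$.\end{lem}

\begin{proof} The $G$-orbit of an interior point of $Q$ consists of two $\Gamma$-orbits, so by (A) it has a highest point $z$. Replace $Q$ by the translate containing $z$. No reflection in $G$ raises $z$, $Tz$ or $T^{-1}z$. So these points lie outside the circle of every non-vertical side of $Q$, and $Q$ lies on that same side of each circle. But $Tz$ and $T^{-1}z$ are not in $Q$, so they are separated from $z$ by two vertical sides. These sides reach $\infty$, because moving upward preserves all the half-planes defining $Q$.\end{proof}

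Since $G$ is also the group of reflections in each $G$-translate of $Q$, the Theorem follows from Theorems \ref{forward} and \ref{converse} and Lemma \ref{cusp}.

\textbf{Remarks. (1)} If $\Gamma$ is finitely generated and of finite coarea, its Dirichlet domains have finite area and finitely many sides \cite[Section 10.1]{Beardon}. The same then holds for the polygon $Q$ of Theorem \ref{forward}, which is half of one.

\textbf{(2)} The angle condition, which the earlier proofs establish first, is now a consequence. The reflections in the two sides at a finite vertex of $Q$ generate a finite dihedral group. None of its mirrors meets the interior of the fundamental domain $Q$, so the angle there is $\pi/k$ for an integer $k$.

\textbf{(3)} We also recover Lakeland's description of the set of centers. If $\Gamma$ is non-trivial, Lemma \ref{center} shows that every center of $P$ is fixed by $\rho_S\gamma_S=\sigma$. By Theorem \ref{converse}, the finite centers are therefore exactly the points of $L$ interior to $P$.

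\section{Kleinian Groups}\label{kleinian}

Lakeland's examples \cite[Section 7]{Lakeland} show that Theorem \ref{forward} fails for Kleinian groups. The only step of our proof which depends on the dimension is that two centers determine a mirror. A third center restores this step.

\begin{thm} A Kleinian group has a Dirichlet domain with three non-collinear centers in $\bH^3$ if and only if it has index $2$ in the discrete group of reflections in a polyhedron.\end{thm}

\begin{proof} For finite centers, facts (A) and (B) hold in $\bH^3$ \cite[Sections 6.6--6.8]{Ratcliffe}, with faces in place of sides, and so does the proof of Lemma \ref{center}. Thus each $\rho_S\gamma_S$ reverses orientation and fixes the three centers, so it is the reflection $\sigma$ in the plane $L$ which they span. The proof of Theorem \ref{forward} now applies unchanged. Conversely, the proof of Theorem \ref{converse} shows that every point in the relative interior of a face $A$ of $Q$ is a center of $Q\cup\rho_AQ$.\end{proof}

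\begin{thebibliography}{9}

\bibitem{Beardon} A. F. Beardon, \emph{The Geometry of Discrete Groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{JJKSS} E. Jespers, S. O. Juriaans, A. Kiefer, A. de A. e Silva and A. C. Souza Filho, \emph{Dirichlet-Ford domains and Double Dirichlet domains}, Bull. Belg. Math. Soc. Simon Stevin \textbf{23} (2016), no.~3, 465--479. Numbering as in arXiv:1411.6813.

\bibitem{JLS} S. O. Juriaans, S. C. Lima Neto and A. de A. e Silva, \emph{A note on discrete groups}, arXiv:1205.1129 (2012).

\bibitem{Lakeland} G. S. Lakeland, \emph{Dirichlet-Ford domains and arithmetic reflection groups}, Pacific J. Math. \textbf{255} (2012), no.~2, 417--437. Numbering as in arXiv:0911.4957.

\bibitem{Ratcliffe} J. G. Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.

\end{thebibliography}

\end{document}
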